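\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Avg}[1]{\mathrm{Avg}\bigl[#1\bigr]}
\newcommand{\Exc}{\mathrm{exc}}
\newcommand{\Def}{\mathrm{def}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The One-Sided Ball Discrepancy of a Periodic Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of W.\,M.~Schmidt asks whether every set of $N$ points in the torus has both a ball with far too many points and a ball with far too few.
We prove that both errors reach $c_d N^{1/2-1/(2d)}/\log N$ in every dimension $d\ge2$, which is best possible up to a power of $\log N$.
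We phrase the problem in terms of the density functions of a periodic point set, which record how often space is covered while balls grow around the points.
A one-sided bound on these functions turns the cover multiplicity into a non-negative solution of a wave equation, and we show that such a solution cannot both have a small mean and come from a discrete set.
We apply the result to multiple coverings, multiple packings, and Brillouin zones.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the sign of an unavoidable error: \emph{given $N$ points in the torus $\R^d/\Z^d$, how overfull must some ball be, and how underfull must some other ball be?}
The \emph{error} of a ball of radius less than $\frac12$ is the number of points in it minus $N$ times its volume.
Without the sign, the answer is classical.
Improving on Schmidt \cite{Sch69}, Beck \cite{Bec87} and Montgomery \cite{Mon94} showed that some error has absolute value at least a constant times $N^{1/2-1/(2d)}$.
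On the other hand, there are point sets for which all errors are $O(N^{1/2-1/(2d)}\sqrt{\log N})$ in absolute value \cite{Bec87,BeCh87}.
The version with a prescribed sign is known as Schmidt's problem on one-sided irregularities \cite{Bec89}.
Three obstacles separate it from the two-sided version:
\begin{itemize}
\item The two-sided proofs estimate the mean square of the error, which carries no information about the sign.
\item For half-spaces and spherical caps, we can change the sign by passing to the complement. For balls we cannot.
\item The error has mean zero, but its mean square could come from rare spikes that all have the same sign. Even among evenly spread points, about $N^{1-1/d}$ can lie next to one sphere. Spikes of that height would account for the entire mean square while forcing only a constant error of the other sign.
\end{itemize}

We phrase the problem in terms of the \emph{density fingerprint} of Edelsbrunner, Heiss, Kurlin, Smith, and Wintraecken \cite{EHKSW21}.
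To compare crystals, they grow equal balls around the points of a periodic set and record, for every radius $t$ and every $k$, the fraction of space covered exactly $k$ times.
For a generic set, the way in which the multiplicities change with $t$ reveals the points.
In this language, Schmidt's problem asks how far the multiplicities extend above and below their mean, and we answer it by recovering the points from the growing cover.
If the multiplicities stay close to the mean on one side, then the recovered distribution of the points is nearly uniform at a resolution finer than their spacing, which is impossible.

\begin{maintheorem}
For every $d\ge2$ there is a constant $c>0$ such that every set of $N\ge 2\cdot5^d$ points in $\R^d/\Z^d$ has
\begin{enumerate}
\item a ball with error at least $c\,N^{1/2-1/(2d)}/\log N$;
\item a ball with error at most $-c\,N^{1/2-1/(2d)}/\log N$.
\end{enumerate}
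Both balls can be chosen with radius between $\frac15$ and $\frac25$.
\end{maintheorem}

Together with the upper bound quoted above, this determines the exponent in Schmidt's problem, for both signs and in all dimensions $d\ge2$.
It does not determine the power of the logarithm: the two bounds differ by a factor $(\log N)^{3/2}$.

The closest prior work is by Beck \cite{Bec89}, who showed that the one-sided error for discs cannot stay bounded as $N$ grows.
To the best of our knowledge, no lower bound that grows like a power of $N$ has been published for arbitrary point sets.
Recent work on balls and caps, such as \cite{BiBr25,BBT26,BGGM23}, concerns two-sided and mean square errors.
We use the definitions of \cite{EHKSW21}, but none of its theorems.
Several of our tools are borrowed from harmonic analysis.
The decomposition of frequencies into sectors is due to Fefferman \cite{Fef73} and to Seeger, Sogge, and Stein \cite{SSS91}, and measuring the pieces in $L^1$ is in the spirit of Smith's Hardy space \cite{Smi98}.
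That waves with different directions do not resonate is the principle behind null form estimates \cite{KlMa93}.
Exploiting gaps in a spectrum through orthogonality is familiar from proofs of Paley's inequality; see \cite{Fou79}.
What is new here is the combination of these tools with non-negativity in Lemmas \ref{lem:orth} and \ref{lem:max}.

\medskip\noindent
\textbf{Outline.}
Section \ref{sec:background} introduces density functions and the notation for Fourier analysis.
Section \ref{sec:slack} turns a one-sided bound into a non-negative wave.
Section \ref{sec:orth} proves an orthogonality relation with this wave as the weight.
Section \ref{sec:max} bounds its largest averages along rays.
Section \ref{sec:main} proves the Main Theorem.
Section \ref{sec:app} gives the application, and Section \ref{sec:discussion} lists open questions.

\section{Background}
\label{sec:background}

We need two kinds of preliminaries: one on periodic sets and one on frequencies.
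Throughout, $d\ge2$ is fixed, and $X\lesssim Y$ means $X\le CY$ for a constant $C$ that depends only on $d$ and on any order of differentiation or decay mentioned in the statement.
In particular, $C$ never depends on the point set or on its lattice.

\subsection{Periodic Sets and Density Functions}

Let $\Lambda\subseteq\R^d$ be a lattice with unit cell $U$, and let $M\subseteq U$ be finite and non-empty.
We call $A=M+\Lambda$ a \emph{periodic set} and $\rho=\#M/\mathrm{Vol}[U]$ its \emph{intensity}.
The \emph{multiplicity}, $n(x,t)$, is the number of points of $A$ in the closed ball $B(x;t)$.
Equivalently, it is the number of balls of radius $t$ with centers in $A$ that cover $x$.
Following \cite{EHKSW21}, the \emph{$k$-th density function}, $\psi_k(t)$, is the probability that $n(x,t)=k$ for a uniformly random $x\in U$.
The mean multiplicity is $V(t)=\sum_k k\psi_k(t)=\rho\,\omega_d t^d$, in which $\omega_d$ is the volume of the unit ball.
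For $R>0$, we define the \emph{excess} and the \emph{deficit} as
\begin{align*}
\Exc(A,R)&=\sup\{k-V(t)\mid R\le t\le 2R,\ \psi_k(t)>0\},\\
\Def(A,R)&=\sup\{V(t)-k\mid R\le t\le 2R,\ \psi_k(t)>0\}.
\end{align*}
Both are finite and non-negative.

For a $\Lambda$-periodic function $g$, we write $\Avg{g}$ for its average over $U$, and we set $\ip{g}{h}=\Avg{g\bar h}$.
The Fourier coefficients are $\hat g(\xi)=\Avg{g(x)e^{-i\xi\cdot x}}$, for $\xi$ in $2\pi$ times the dual lattice, and similarly for periodic measures.
For an integrable function $\kappa$ on $\R^d$, we set $\hat\kappa(\xi)=\int\kappa(z)e^{-i\xi\cdot z}\,dz$.
The operator $q(D)$ multiplies $\hat g(\xi)$ by $q(\xi)$, so $\hat\kappa(D)g=\kappa*g$.

The Fourier transform of the indicator of $B(0;t)$ at $|\xi|=r$ is $\beta(t,r)=(2\pi t/r)^{d/2}J_{d/2}(tr)$.
We use two standard facts about Bessel functions \cite{Wat44}.
First, $y(t)=\beta(t,r)$ satisfies
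\begin{equation}
y''-\tfrac{d-1}{t}\,y'+r^2y=0 .
\label{eq:ode}
\end{equation}
Second, for $1\le t\le2$ and $r\ge1$, Hankel's expansion gives
\begin{equation}
\beta(t,r)=r^{-(d+1)/2}\bigl(\alpha(t,r)e^{itr}+\overline{\alpha(t,r)}e^{-itr}\bigr),
\qquad |\partial_t^{j}\partial_r^{\ell}\alpha|\lesssim r^{-\ell},
\label{eq:hankel}
\end{equation}
and $\alpha(t,r)$ converges uniformly to $\alpha_\infty t^{(d-1)/2}$ as $r\to\infty$, with $\alpha_\infty\neq0$.

\subsection{Sectors and Plates}

For $\lambda\ge1$ and a unit vector $\theta$, let $T=T_{\lambda,\theta}$ be the linear map that stretches by $\lambda$ along $\theta$ and by $\lambda^{1/2}$ in the directions orthogonal to $\theta$.
The corresponding \emph{sector} is
\[
S_{\lambda,\theta}=\bigl\{\xi\in\R^d \bigm| \tfrac12\lambda\le|\xi|\le2\lambda,\ \bigl|\xi/|\xi|-\theta\bigr|\le\lambda^{-1/2}\bigr\}.
\]
Writing $\xi^\perp$ for the component orthogonal to $\theta$, every $\xi$ in the sector satisfies
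\begin{equation}
\tfrac14\lambda\le\xi\cdot\theta\le2\lambda,\qquad |\xi^\perp|\le2\lambda^{1/2},\qquad 0\le|\xi|-\xi\cdot\theta\le1,\qquad |T^{-1}\xi|\le3 .
\label{eq:sector}
\end{equation}
We say a smooth function $q$ has \emph{size $s$} on the sector if $q\circ T$ and each of its derivatives is $\lesssim s$ in absolute value on $T^{-1}S_{\lambda,\theta}$.
Sizes multiply when we multiply functions.
If $q$ has size $1$ and $|q|\gtrsim1$ on the sector, then $1/q$ has size $1$.
Examples of size $1$ are $|\xi|/\lambda$, $\xi\cdot\theta/\lambda$, the coordinates of $\lambda^{-1/2}\xi^\perp$, and $|\xi|-\xi\cdot\theta=|\xi^\perp|^2/(|\xi|+\xi\cdot\theta)$.
A \emph{symbol} is a smooth function of size $1$ that is supported in the sector.

Let $\lambda_0\ge2$ be a power of $2$, to be fixed in Lemma \ref{lem:ray} depending only on $d$.
A \emph{scale} is a power of $2$ that is at least $\lambda_0$.
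For each scale, let $\Theta_\lambda$ be a maximal set of unit vectors with pairwise distances at least $\frac12\lambda^{-1/2}$.
A packing argument on the sphere shows that every unit vector $u$ satisfies
\begin{equation}
\sum_{\theta\in\Theta_\lambda}\bigl(1+\lambda^{1/2}|\theta-u|\bigr)^{-d}\lesssim1 .
\label{eq:count}
\end{equation}
The usual construction \cite[Chapter IX]{Ste93} gives real symbols $p_{\lambda,\theta}$ on the sectors $S_{\lambda,\theta}$, and a smooth function $p_0$ supported in $|\xi|\le\lambda_0$, such that
\begin{equation}
p_0+\sum_{\lambda}\sum_{\theta\in\Theta_\lambda}p_{\lambda,\theta}^2=1 .
\label{eq:partition}
\end{equation}
We also fix a radial Schwartz function $\varphi\ge0$ with integral $1$ and with $\hat\varphi$ supported in the unit ball, and we set $\varphi_\lambda(z)=\lambda^d\varphi(\lambda z)$.
Note that $\hat\varphi_\lambda$ has size $1$ on every sector of scale at most $\lambda$, and that it vanishes on every sector of larger scale.

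Dual to a sector is the \emph{plate} of points $z$ with $|Tz|\le1$.
We average over plates with two even kernels whose integrals are bounded:
\[
K_{\lambda,\theta}(z)=\frac{\det T}{(1+|Tz|)^{2d+2}},\qquad
K'_{\lambda,\theta}(z)=\frac{\det T}{(1+|Tz|)^{3d+3}} .
\]
We drop the subscripts when they are clear.

\begin{lemma}[Plate Kernels]
\label{lem:plates}
Let $g$ be bounded and measurable.
\begin{enumerate}
\item[(a)] If $q$ is a symbol, then $|q(D)g|\lesssim K'*|g|\le K*|g|$.
\item[(b)] If $1\le\lambda'\le\lambda$ and $\delta=\lambda'^{1/2}\min|\theta\pm\theta'|$, then $K'_{\lambda,\theta}*K_{\lambda',\theta'}\lesssim(1+\delta)^{2d+2}K_{\lambda',\theta'}$.
\item[(c)] $(K*|g|)^2\lesssim K'*|g|^2$.
\item[(d)] If $|T(y-y')|\le1$, then $K'(y)\lesssim K'(y')$. Moreover, $K'_{\lambda,\theta}\lesssim K'_{\lambda,\theta}*\varphi_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $q\circ T$ has bounded support and bounded derivatives, so its inverse Fourier transform decays faster than any power.
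For (b), we have
\[
|T_{\lambda',\theta'}z|\le\lambda'|z\cdot\theta'|+\lambda'^{1/2}|z|\le\lambda'|z\cdot\theta|+(1+\delta)\lambda'^{1/2}|z|\le(2+\delta)|T_{\lambda,\theta}z| .
\]
Hence $K_{\lambda',\theta'}(y-z)\le(2+\delta)^{2d+2}(1+|T_{\lambda,\theta}z|)^{2d+2}K_{\lambda',\theta'}(y)$, and we integrate this against $K'_{\lambda,\theta}(z)$.
Claim (c) is the Cauchy--Schwarz inequality, since $K^2/K'$ has a bounded integral.
The first part of (d) is immediate.
It implies the second because $|Tz|\le\lambda|z|$ and $\varphi$ has positive mass in the unit ball.
\end{proof}

\section{The Slack and its Ray Averages}
\label{sec:slack}

This section translates a one-sided bound into a non-negative function that propagates like a wave.
After rescaling, we may assume $R=1$.
We treat both signs at once: either $\varepsilon=1$ and $\Delta=\Exc(A,1)$, or $\varepsilon=-1$ and $\Delta=\Def(A,1)$.
Fix a smooth function $0\le\chi\le1$ that is supported in $(1,2)$ and equal to $1$ on $[\frac54,\frac74]$.
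Fix also a non-zero smooth function $0\le\chi_0\le1$ supported in $[\frac54,\frac74]$.

\begin{definition}[Slack and Ray Averages]
For $1\le t\le2$, the \emph{slack} is $w(x,t)=\Delta-\varepsilon\,(n(x,t)-V(t))$.
Its \emph{ray averages} in the direction of a unit vector $u$ are
\[
G_u(y)=\int\chi(t)\,w(y+tu,t)\,dt,\qquad G^0_u(y)=\int\chi_0(t)\,w(y+tu,t)\,dt .
\]
\end{definition}

Geometrically, a ray average is taken over growing balls that touch each other at the point $y$.
The slack is bounded, and for every $t$ we have
\begin{equation}
w(\cdot,t)\ge0\ \text{ almost everywhere},\qquad \Avg{w(\cdot,t)}=\Delta .
\label{eq:slack}
\end{equation}
In particular, the ray averages are non-negative almost everywhere.
Let $\mu$ be the counting measure of $A$, and let $f=-\varepsilon(\mu-\rho)$, which is a periodic signed measure with $\hat f(0)=0$.
Then $w(\cdot,t)=\Delta+\one_{B(0;t)}*f$, so
\begin{equation}
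\hat w(\xi,t)=\beta(t,|\xi|)\,\hat f(\xi)\qquad\text{for }\xi\ne0 .
\label{eq:what}
\end{equation}
Each Fourier coefficient of $w$ thus satisfies \eqref{eq:ode} with $r=|\xi|$.
This is the Darboux equation for means over balls \cite{Joh55}, a wave equation in which the radius plays the role of time.

For $\xi\ne0$, it follows that $\hat G_u(\xi)=\gamma_u(\xi)\hat f(\xi)$, in which $\gamma_u(\xi)=\int\chi(t)\beta(t,|\xi|)e^{it\xi\cdot u}\,dt$.
We define $\gamma_u^0$ in the same way with $\chi_0$.
The next lemma says that a ray average sees the frequencies that are nearly parallel to the ray, and hardly any others.

\begin{lemma}[Ray Multipliers]
\label{lem:ray}
If $\lambda_0$ is large enough, then the following hold on every sector $S_{\lambda,\theta}$ with $\lambda\ge\lambda_0$.
\begin{enumerate}
\item[(a)] For every unit vector $u$ and every $m\ge0$, the function $\lambda^{(d+1)/2}\gamma_u$ has size $(1+\delta)^{-m}$, in which $\delta=\lambda^{1/2}\min|\theta\pm u|$.
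\item[(b)] The function $\lambda^{(d+1)/2}\gamma^0_\theta$ has size $1$, and its absolute value is $\gtrsim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\Phi(r,\zeta)=\int\chi(t)\alpha(t,r)e^{it\zeta}\,dt$.
Integration by parts gives $|\partial_r^\ell\partial_\zeta^j\Phi|\lesssim r^{-\ell}(1+|\zeta|)^{-m}$ for all $j,\ell,m$, and \eqref{eq:hankel} gives
\begin{equation}
|\xi|^{(d+1)/2}\gamma_u(\xi)=\Phi(|\xi|,|\xi|+\xi\cdot u)+\overline{\Phi(|\xi|,|\xi|-\xi\cdot u)} .
\label{eq:gamma}
\end{equation}
Let $\delta_u=\lambda^{1/2}|\theta-u|$.
The function
\[
\zeta=|\xi|-\xi\cdot u=(|\xi|-\xi\cdot\theta)+\tfrac12(\xi\cdot\theta)|\theta-u|^2+\xi^\perp\cdot(\theta-u)
\]
has size $(1+\delta_u)^2$.
Since $\zeta=\frac12|\xi|\,\bigl|\xi/|\xi|-u\bigr|^2$, we also have $1+\zeta\gtrsim(1+\delta_u)^2$ on the sector.
When we differentiate the second term of \eqref{eq:gamma} in the variable $T^{-1}\xi$, each derivative costs at most a constant times $(1+\delta_u)^2$, and the decay of $\Phi$ absorbs these factors.
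This term thus has size $(1+\delta_u)^{-m}$ for every $m$.
The first term is treated in the same way, with $-u$ in place of $u$, which proves (a).

The same argument with $\chi_0$ gives the size in (b).
For $u=\theta$, the first term of \eqref{eq:gamma} is $O(1/\lambda)$.
In the second term we have $0\le\zeta\le1$ by \eqref{eq:sector}, and $\Phi(r,\zeta)$ converges uniformly to $\alpha_\infty\int\chi_0(t)t^{(d-1)/2}e^{it\zeta}\,dt$.
The absolute value of this limit is at least $|\alpha_\infty|\cos(\frac14)\int\chi_0$, because $|(t-\frac32)\zeta|\le\frac14$ on the support of $\chi_0$.
This proves (b) for large $\lambda_0$.
\end{proof}

\section{Orthogonality}
\label{sec:orth}

Being non-negative, the slack defines an inner product.
We prove that waves traveling in different directions are almost orthogonal for it.
The reason is that their product oscillates faster in space than in time, while the slack oscillates equally fast in both.
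The outcome is a version of Bessel's inequality with no loss in the number of directions.

\begin{lemma}[Weighted Orthogonality]
\label{lem:orth}
Let $\lambda$ be a scale.
For each $\theta\in\Theta_\lambda$, let $q_\theta$ be a symbol on $S_{\lambda,\theta}$, let $b_\theta$ be a bounded measurable periodic function, and set $H_\theta=K'_{\lambda,\theta}*|b_\theta|$.
Then
\[
\Bigl|\sum_{\theta\in\Theta_\lambda}\ip{q_\theta(D)f}{b_\theta}\Bigr|^2\lesssim\lambda^{d+1}\,\Delta\sum_{\theta\in\Theta_\lambda}\Avg{G_\theta H_\theta^2}.
\]
\end{lemma}
\begin{proof}
We reduce the claim to an estimate for pairs of directions, and then prove that estimate.

\medskip\noindent
\textsc{Step 1:}
By Lemma \ref{lem:ray}(b), the complex conjugate of $q_\theta/(\lambda^{(d+1)/2}\gamma^0_\theta)$ is a symbol, which we denote by $\tilde q_\theta$.
Set $h_\theta=\tilde q_\theta(D)b_\theta$ and $v(x,t)=\sum_\theta h_\theta(x-t\theta)$.
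Comparing Fourier coefficients, we get
\[
\lambda^{-(d+1)/2}\sum_\theta\ip{q_\theta(D)f}{b_\theta}=\sum_\theta\ip{G^0_\theta}{h_\theta}=\int\chi_0(t)\,\Avg{w\bar v}\,dt .
\]
By \eqref{eq:slack} and the Cauchy--Schwarz inequality with weight $\chi_0w$, the squared absolute value of the right-hand side is at most $\Delta\int\chi_0(t)\,\Avg{w|v|^2}\,dt=\Delta\sum_{\theta,\theta'}I_{\theta\theta'}$, in which
\[
I_{\theta\theta'}=\int\chi_0(t)\,\Avg{w(x,t)\,h_\theta(x-t\theta)\,\overline{h_{\theta'}(x-t\theta')}}\,dt .
\]
Writing $\delta=\lambda^{1/2}|\theta-\theta'|$, we will prove
\begin{equation}
|I_{\theta\theta'}|\lesssim(1+\delta)^{-2d}\int\chi(t)\,\Avg{w(x,t)\,H_\theta(x-t\theta)\,H_{\theta'}(x-t\theta')}\,dt .
\label{eq:pair}
\end{equation}
Since $w\ge0$, the integral in \eqref{eq:pair} is at most $\frac12\Avg{G_\theta H_\theta^2}+\frac12\Avg{G_{\theta'}H_{\theta'}^2}$.
The lemma then follows by summing over all pairs with the help of \eqref{eq:count}.

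\medskip\noindent
\textsc{Step 2:}
For $\delta\le512$, inequality \eqref{eq:pair} follows from $|h_\theta|\lesssim H_\theta$; see Lemma \ref{lem:plates}(a).
So assume $\delta>512$.
Given frequencies $\xi=s\theta+\xi^\perp$ in $S_{\lambda,\theta}$ and $\xi'=s'\theta'+\xi'^\perp$ in $S_{\lambda,\theta'}$, and a smooth function $\eta$ supported in $[\frac54,\frac74]$, we set
\[
\tau=s'-s,\qquad Q=|\xi-\xi'|^2-\tau^2,\qquad J(\eta)=\int\eta(t)\,\hat w(\xi'-\xi,t)\,e^{i\tau t}\,dt .
\]
Then $I_{\theta\theta'}$ is the finite sum
\begin{equation}
I_{\theta\theta'}=\sum_{\xi,\xi'}\tilde q_\theta(\xi)\overline{\tilde q_{\theta'}(\xi')}\;\hat b_\theta(\xi)\overline{\hat b_{\theta'}(\xi')}\;J(\chi_0).
\label{eq:Isum}
\end{equation}
Using $\theta\cdot\xi^\perp=\theta'\cdot\xi'^\perp=0$, we expand
\[
Q=ss'|\theta-\theta'|^2+2(\theta-\theta')\cdot(s'\xi^\perp-s\xi'^\perp)+|\xi^\perp-\xi'^\perp|^2 .
\]
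By \eqref{eq:sector}, we have $Q\ge\lambda\delta^2/16-16\lambda\delta\ge\lambda\delta^2/32$.
The expansion also shows that $Q/(\lambda\delta^2)$ is a quadratic polynomial with bounded coefficients in the variables $T_{\lambda,\theta}^{-1}\xi$ and $T_{\lambda,\theta'}^{-1}\xi'$.
Moreover, $\tau/\lambda$ is linear with bounded coefficients in the same variables.
For $0\le j\le d$, the function
\[
m_j(\xi,\xi')=\tilde q_\theta(\xi)\overline{\tilde q_{\theta'}(\xi')}\,\tau^jQ^{-d}
\]
is supported in the product of the two sectors, and each of its derivatives in these variables is therefore $\lesssim\lambda^j(\lambda\delta^2)^{-d}\le\delta^{-2d}$.
As in Lemma \ref{lem:plates}(a), we can write $m_j(\xi,\xi')=\iint\kappa_j(z,z')e^{-i\xi\cdot z+i\xi'\cdot z'}\,dz\,dz'$ with $|\kappa_j(z,z')|\lesssim\delta^{-2d}K'_{\lambda,\theta}(z)K'_{\lambda,\theta'}(z')$.
Hence
\begin{align*}
P_j(y,y')&=\sum_{\xi,\xi'}m_j(\xi,\xi')\,\hat b_\theta(\xi)\overline{\hat b_{\theta'}(\xi')}\,e^{i\xi\cdot y-i\xi'\cdot y'}\\
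&=\iint\kappa_j(z,z')\,b_\theta(y-z)\overline{b_{\theta'}(y'-z')}\,dz\,dz'
\end{align*}
satisfies $|P_j(y,y')|\lesssim\delta^{-2d}H_\theta(y)H_{\theta'}(y')$.

\medskip\noindent
\textsc{Step 3:}
It remains to produce the factor $Q^{-d}$.
The function $\hat w(\xi'-\xi,t)$ satisfies \eqref{eq:ode} with $r=|\xi-\xi'|$.
Multiplying this equation by $\eta(t)e^{i\tau t}$ and integrating by parts gives
\[
Q\,J(\eta)=-i\tau\,J\bigl(2\eta'+\tfrac{d-1}{t}\eta\bigr)-J\bigl(\eta''+(\tfrac{d-1}{t}\eta)'\bigr).
\]
Applying this identity $d$ times, we get $J(\chi_0)=\sum_{j=0}^d\tau^jQ^{-d}J(\eta_j)$.
The functions $\eta_j$ depend only on $\chi_0$ and $d$, and they are supported in $[\frac54,\frac74]$, so $|\eta_j|\lesssim\chi$.
Substituting into \eqref{eq:Isum} yields
\[
I_{\theta\theta'}=\sum_{j=0}^d\int\eta_j(t)\,\Avg{w(x,t)\,P_j(x-t\theta,x-t\theta')}\,dt .
\]
Now \eqref{eq:pair} follows from $w\ge0$ and the bound on $P_j$.
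\end{proof}

\section{The Largest Ray Average}
\label{sec:max}

To use Lemma \ref{lem:orth}, we need to control the ray averages on its right-hand side.
Each has mean at most $\Delta$, but a point $y$ has many directions to choose from.
We prove that the choice gains only a power of the logarithm.
Fix a scale $L$, and define
\[
\Gamma(y)=\max_{\lambda\le L}\ \max_{\theta\in\Theta_\lambda}\ (K'_{\lambda,\theta}*G_\theta)(y).
\]

\begin{lemma}[Maximal Inequality]
\label{lem:max}
$\Avg{\Gamma}\lesssim\Delta\log^2L$.
\end{lemma}
\begin{proof}
For each scale $\lambda\le L$, we set
\[
f_{\lambda,\theta}=\lambda^{-(d+1)/2}p_{\lambda,\theta}(D)f,\qquad F_\lambda=\max_{\theta\in\Theta_\lambda}K_{\lambda,\theta}*|f_{\lambda,\theta}| .
\]
We bound $F_\lambda$ in terms of $\Gamma$, and then $\Gamma$ in terms of the $F_\lambda$.

\medskip\noindent
\textsc{Step 1:}
Partition $\R^d$ into measurable periodic sets $E_\theta$ such that $\theta$ attains the maximum in $F_\lambda$ on $E_\theta$.
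Since $K$ is even,
\[
\Avg{F_\lambda}=\sum_\theta\Avg{|f_{\lambda,\theta}|\,(K*\one_{E_\theta})}=\sum_\theta\ip{f_{\lambda,\theta}}{b_\theta}
\]
for suitable periodic functions with $|b_\theta|=K*\one_{E_\theta}$.
By Lemma \ref{lem:plates}(b) and (c), we have $(K'*|b_\theta|)^2\lesssim(K*\one_{E_\theta})^2\lesssim K'*\one_{E_\theta}$.
Lemma \ref{lem:orth} therefore gives
\begin{equation}
\Avg{F_\lambda}^2\lesssim\Delta\sum_\theta\Avg{(K'*G_\theta)\,\one_{E_\theta}}\le\Delta\,\Avg{\Gamma}.
\label{eq:step1}
\end{equation}

\medskip\noindent
\textsc{Step 2:}
Fix $\lambda\le L$ and $\theta\in\Theta_\lambda$.
Since $G_\theta\ge0$, Lemma \ref{lem:plates}(d) implies $K'_{\lambda,\theta}*G_\theta\lesssim K'_{\lambda,\theta}*\varphi_\lambda*G_\theta$.
By \eqref{eq:partition},
\[
\varphi_\lambda*G_\theta=(p_0\hat\varphi_\lambda)(D)G_\theta+\sum_{\lambda'\le\lambda}\ \sum_{\theta'\in\Theta_{\lambda'}}\bigl(p_{\lambda',\theta'}\,\hat\varphi_\lambda\,\lambda'^{(d+1)/2}\gamma_\theta\bigr)(D)f_{\lambda',\theta'} .
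\]
Consider a term of the double sum, and let $\delta=\lambda'^{1/2}\min|\theta\pm\theta'|$.
By Lemma \ref{lem:ray}(a), its multiplier is $(1+\delta)^{-(3d+2)}$ times a symbol on $S_{\lambda',\theta'}$.
By Lemma \ref{lem:plates}(a) and (b), the convolution of this term with $K'_{\lambda,\theta}$ has absolute value
\[
\lesssim(1+\delta)^{-d}\,K_{\lambda',\theta'}*|f_{\lambda',\theta'}|\le(1+\delta)^{-d}F_{\lambda'} .
\]
By \eqref{eq:count}, the sum over $\theta'$ is $\lesssim F_{\lambda'}$.

For the remaining term, write $K_1(z)=K_{1,\theta}(z)=(1+|z|)^{-(2d+2)}$ and $W=\int\chi(t)w(\cdot,t)\,dt$.
The multiplier $p_0\hat\varphi_\lambda$ has bounded support and bounded derivatives, so its kernel has absolute value $\lesssim K_1$.
This stays true after a translation by $t\theta$ with $t\le2$, so $|(p_0\hat\varphi_\lambda)(D)G_\theta|\lesssim K_1*W$.
By Lemma \ref{lem:plates}(b), the same bound holds after convolution with $K'_{\lambda,\theta}$.
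Altogether,
\begin{equation}
\Gamma\lesssim K_1*W+\sum_{\lambda'\le L}F_{\lambda'} .
\label{eq:step2}
\end{equation}

We have $\Avg{K_1*W}\lesssim\Delta$, and there are at most $\log_2L$ scales.
Hence \eqref{eq:step1} and \eqref{eq:step2} give $\Avg{\Gamma}\lesssim\Delta+(\Delta\,\Avg{\Gamma})^{1/2}\log L$.
Since the slack is bounded, $\Avg{\Gamma}$ is finite, and the claim follows.
\end{proof}

\section{Excess and Deficit}
\label{sec:main}

We are now ready to prove the lower bound.
We state it for all periodic sets and for all radii that exceed a constant times the spacing $\rho^{-1/d}$.

\begin{theorem}[Excess and Deficit]
\label{thm:main}
For every $d\ge2$ there is a constant $c_d>0$ such that every periodic set $A\subseteq\R^d$ with intensity $\rho$ and every $R>0$ with $\nu=\rho R^d\ge2$ satisfy
\[
\min\{\Exc(A,R),\,\Def(A,R)\}\ \ge\ c_d\,\frac{\nu^{1/2-1/(2d)}}{\log\nu}.
\]
\end{theorem}
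\begin{proof}
Assume $R=1$, so $\nu=\rho$, and keep the notation of Section \ref{sec:slack}.
We find a large set on which the ray averages are small and which stays away from $A$, and we estimate the mass of $f$ near this set in two ways.

\medskip\noindent
\textsc{Step 1:}
Let $r_0=(4\omega_d\rho)^{-1/d}$, so the balls of radius $r_0$ around the points of $A$ cover at most a quarter of space.
Let $L$ be the smallest scale with $\int_{|z|>r_0}\varphi_L\le\frac14$, and note that $L\lesssim\rho^{1/d}$.
With $\Gamma$ defined for this scale, let $E$ be the set of points $y$ that have distance more than $r_0$ from $A$ and satisfy $\Gamma(y)\le4\,\Avg{\Gamma}$.
By Markov's inequality, $\Avg{\one_E}\ge\frac12$.
By the distance condition, $\ip{\varphi_L*\mu}{\one_E}\le\rho\int_{|z|>r_0}\varphi_L\le\frac14\rho$.
It follows that
\begin{equation}
|\ip{\varphi_L*f}{\one_E}|\ge\tfrac14\rho .
\label{eq:lower}
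\end{equation}
By \eqref{eq:partition}, this inner product is $X_0+\sum_{\lambda\le L}X_\lambda$, in which
\[
X_0=\ip{(p_0\hat\varphi_L)(D)f}{\one_E},\qquad X_\lambda=\sum_{\theta\in\Theta_\lambda}\ip{(p_{\lambda,\theta}^2\,\hat\varphi_L)(D)f}{\one_E}.
\]

\medskip\noindent
\textsc{Step 2:}
We bound $X_0$.
The function $\sigma(\xi)=\int\chi(t)\beta(t,|\xi|)^2\,dt$ is smooth.
It is positive because $\beta(t,r)$ is analytic in $t>0$ and not identically zero.
By \eqref{eq:what},
\[
p_0(D)f=\int\chi(t)\,q_t(D)\bigl(w(\cdot,t)-\Delta\bigr)\,dt,\qquad\text{with } q_t(\xi)=\frac{p_0(\xi)\beta(t,|\xi|)}{\sigma(\xi)} .
\]
The multipliers $q_t$ have bounded support and bounded derivatives, so their kernels are bounded in $L^1$.
By \eqref{eq:slack}, we have $\Avg{|w(\cdot,t)-\Delta|}\le2\Delta$.
Hence $|X_0|\le\Avg{|p_0(D)f|}\lesssim\Delta$.

\medskip\noindent
\textsc{Step 3:}
We bound $X_\lambda$, using test functions that are supported near $E$.
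Let $\kappa\ge0$ be a smooth radial function with integral $1$ that is supported in $|z|\le\frac14$.
Then $\hat\kappa\ge\frac12$ on the ball of radius $3$.
For $\theta\in\Theta_\lambda$ and $T=T_{\lambda,\theta}$, set $\kappa_\theta(z)=\det T\cdot(\partial_\theta^d\kappa)(Tz)$, in which $\partial_\theta$ is the derivative along $\theta$.
This function is supported in the plate $|Tz|\le1$, and
\[
\hat\kappa_\theta(\xi)=(i\,\xi\cdot\theta/\lambda)^d\,\hat\kappa(T^{-1}\xi).
\]
By \eqref{eq:sector}, $\hat\kappa_\theta$ has size $1$ and absolute value $\gtrsim1$ on $S_{\lambda,\theta}$.

Next consider an arbitrary $\xi\ne0$, and let $\delta=\lambda^{1/2}\min\bigl|\theta\pm\xi/|\xi|\bigr|$.
Since $|T^{-1}\xi|$ is at least $|\xi|/\lambda$ and at least $\lambda^{-1/2}|\xi^\perp|$, we have $|T^{-1}\xi|\gtrsim(1+\delta)|\xi|/\lambda$.
Together with $|\hat\kappa(T^{-1}\xi)|\lesssim|T^{-1}\xi|^{-d}$, this gives $|\hat\kappa_\theta(\xi)|\lesssim(1+\delta)^{-d}$.
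Also, $\hat\kappa_\theta(0)=0$.
By \eqref{eq:count} and Parseval's identity, the functions $b_\theta=\kappa_\theta*\one_E$ thus satisfy
\begin{equation}
\sum_{\theta\in\Theta_\lambda}\Avg{|b_\theta|^2}\lesssim\Avg{\one_E}\le1 .
\label{eq:parseval}
\end{equation}

Now $q_\theta=p_{\lambda,\theta}^2\,\hat\varphi_L/\overline{\hat\kappa_\theta}$ is a symbol, and $X_\lambda=\sum_\theta\ip{q_\theta(D)f}{b_\theta}$.
Lemma \ref{lem:orth}, the inequality $K'\le K$, and Lemma \ref{lem:plates}(c) give
\[
|X_\lambda|^2\lesssim\lambda^{d+1}\Delta\sum_\theta\Avg{(K'*G_\theta)\,|b_\theta|^2}.
\]
If $b_\theta(y)\ne0$, then there is a point $y'\in E$ with $|T(y-y')|\le1$.
By Lemma \ref{lem:plates}(d), the definition of $E$, and Lemma \ref{lem:max}, we then have
\[
(K'*G_\theta)(y)\lesssim\Gamma(y')\le4\,\Avg{\Gamma}\lesssim\Delta\log^2L .
\]
With \eqref{eq:parseval}, this yields $|X_\lambda|\lesssim\lambda^{(d+1)/2}\Delta\log L$.

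\medskip
Summing the geometric series and comparing with \eqref{eq:lower}, we get
\[
\rho\ \lesssim\ L^{(d+1)/2}\,\Delta\log L\ \lesssim\ \rho^{1/2+1/(2d)}\,\Delta\log\rho .
\]
Since $\Delta$ can be either the excess or the deficit, this proves the theorem.
\end{proof}

To get the Main Theorem, we let the $N$ points be the motif of a periodic set with lattice $\Z^d$, and we choose $R=\frac15$.
Then $\rho=N$ and $\nu=N/5^d\ge2$.
For $t\le\frac25$, the error of the ball with center $x$ and radius $t$ in the torus is $n(x,t)-V(t)$.
Both claims therefore follow from Theorem \ref{thm:main}, with a smaller constant.

\section{An Application to Multiple Covers}
\label{sec:app}

Given a periodic set, let $R_k$ be the smallest radius at which the closed balls cover every point of space at least $k$ times.
Similarly, let $r_k$ be the largest radius at which the open balls cover no point more than $k$ times.
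These are the outer radius of the $k$-th Brillouin zones and the inner radius of the $(k+1)$-st Brillouin zones, which are used in \cite{EHKSW21} to compute the density functions.
The densities of the $k$-fold packing and of the $k$-fold covering satisfy $V(r_k)\le k\le V(R_k)$.
For lattices, lower bounds on the two gaps go back to Bolle \cite{Bol79}.
Theorem \ref{thm:main} shows that no periodic set, however large its motif, keeps either gap small over a whole range of multiplicities.

\begin{corollary}[Multiple Coverings and Packings]
For every $d\ge2$ there are $c>0$ and $\ell_0$ such that for every periodic set in $\R^d$ and every $\ell\ge\ell_0$, there are integers $k,k'$ between $\frac12\ell$ and $2^{d+1}\ell$ with
\[
V(R_k)\ge k+c\,\frac{\ell^{1/2-1/(2d)}}{\log\ell},\qquad V(r_{k'})\le k'-c\,\frac{\ell^{1/2-1/(2d)}}{\log\ell}.
\]
\end{corollary}
\begin{proof}
Choose $R$ with $V(R)=\ell$, and let $g$ be half the lower bound in Theorem \ref{thm:main}.
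For large $\ell$, we have $2\le g\le\frac14\ell$.
There is a radius $t\in[R,2R]$ at which some point is covered at most $V(t)-g$ times.
For $k=\lfloor V(t)-g\rfloor+1$, this implies $R_k\ge t$ and thus $V(R_k)\ge V(t)\ge k-1+g$.
There is also a radius $t'\in[R,2R]$ at which a set of positive volume is covered at least $V(t')+g$ times.
For $k'=\lceil V(t')+g\rceil-1$, this implies $r_{k'}\le t'$ and thus $V(r_{k'})\le V(t')\le k'+1-g$.
Both integers lie in the stated range because $V(t)$ and $V(t')$ lie between $\ell$ and $2^d\ell$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have shown that the multiplicities recorded by the density fingerprint extend far to both sides of their mean, which answers Schmidt's problem up to a power of the logarithm.
The logarithm in our bound enters in one place, namely in the sum over scales in \eqref{eq:step2}.
Can it be removed, or are there point sets whose errors of one sign are all $o(N^{1/2-1/(2d)})$?

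The proof depends on the growth of the balls, since it integrates by parts in the radius.
It gives no bound for a single prescribed radius, and therefore none for the optimal density of a $k$-fold covering with a single prescribed $k$.

Finally, the shape of the ball enters through \eqref{eq:ode} and \eqref{eq:hankel}.
The expansion has a counterpart for every smooth convex body with positive curvature, but we use the exact differential equation.
Does Theorem \ref{thm:main} hold for the translated and dilated copies of such a body?

\begin{thebibliography}{99}

\bibitem{Bec87} J. Beck. Irregularities of distribution. I. \emph{Acta Math.} 159 (1987), 1--49.

\bibitem{Bec89} J. Beck. On a problem of W.\,M. Schmidt concerning one-sided irregularities of point distributions. \emph{Math. Ann.} 285 (1989), 29--55.

\bibitem{BeCh87} J. Beck and W.\,W.\,L. Chen. \emph{Irregularities of Distribution.} Cambridge Univ. Press, 1987.

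\bibitem{BiBr25} D. Bilyk and J.\,S. Brauchart. On the lower bounds for the spherical cap discrepancy. arXiv:2502.15984, 2025.

\bibitem{Bol79} U. Bolle. Dichteabsch\"atzungen f\"ur mehrfache gitterf\"ormige Kugelanordnungen im $\R^m$. \emph{Studia Sci. Math. Hungar.} 14 (1979), 51--68.

\bibitem{BBT26} R. Bramati, L. Brandolini, and G. Travaglini. Jittered sampling and probability measures. arXiv:2607.22819, 2026.

\bibitem{BGGM23} L. Brandolini, B. Gariboldi, G. Gigante, and A. Monguzzi. On a discrete approach to lower bounds in discrepancy theory. arXiv:2312.10668, 2023.

\bibitem{EHKSW21} H. Edelsbrunner, T. Heiss, V. Kurlin, P. Smith, and M. Wintraecken. The density fingerprint of a periodic point set. In \emph{Proc. 37th Internat. Sympos. Comput. Geom.}, LIPIcs 189, 2021. arXiv:2104.11046.

\bibitem{Fef73} C. Fefferman. A note on spherical summation multipliers. \emph{Israel J. Math.} 15 (1973), 44--52.

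\bibitem{Fou79} J.\,J.\,F. Fournier. On a theorem of Paley and the Littlewood conjecture. \emph{Ark. Mat.} 17 (1979), 199--216.

\bibitem{Joh55} F. John. \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations.} Interscience, 1955.

\bibitem{KlMa93} S. Klainerman and M. Machedon. Space-time estimates for null forms and the local existence theorem. \emph{Comm. Pure Appl. Math.} 46 (1993), 1221--1268.

\bibitem{Mon94} H.\,L. Montgomery. \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis.} Amer. Math. Soc., 1994.

\bibitem{Sch69} W.\,M. Schmidt. Irregularities of distribution. IV. \emph{Invent. Math.} 7 (1969), 55--82.

\bibitem{SSS91} A. Seeger, C.\,D. Sogge, and E.\,M. Stein. Regularity properties of Fourier integral operators. \emph{Ann. of Math.} 134 (1991), 231--251.

\bibitem{Smi98} H.\,F. Smith. A Hardy space for Fourier integral operators. \emph{J. Geom. Anal.} 8 (1998), 629--653.

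\bibitem{Ste93} E.\,M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals.} Princeton Univ. Press, 1993.

\bibitem{Wat44} G.\,N. Watson. \emph{A Treatise on the Theory of Bessel Functions.} Second edition, Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
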